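\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}

\title[The asymptotic rate of linear $k$-hash codes]{The asymptotic rate \\ of linear $k$-hash codes over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a linear $k$-hash code in $\F_q^n$, $q\geq k^2$, has at most $\left(q(\ln q)^{O(1)}/k^2\right)^{n/(k-1)+o(n)}$ codewords. Random linear codes reach this size without the logarithmic factor. This determines asymptotically the best rate, and its whole trade-off with the $k$-hash distance, whenever $q/k^2$ grows faster than every power of $\ln q$.
\end{abstract}

\maketitle

\section{Introduction}

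Let $q\geq k\geq 3$, and let $C$ be a code of length $n$ over an alphabet of size $q$, with rate
$$
R=\frac1n\log_q|C|\,.
$$
A coordinate \emph{separates} $k$ codewords if they take $k$ different values there. The \emph{$k$-hash distance} of $C$ is the least number of coordinates separating $k$ distinct codewords, and $C$ is a \emph{$k$-hash code} when this number is positive. The coordinates of such a code form a family of perfect hash functions, and the largest possible rate is a zero-error capacity under list decoding \cite{FK,KM}.

By a random choice, Fredman and Koml\'os \cite{FK} obtained $k$-hash codes of rate
\begin{equation}\label{eq:FK}
R\geq -\frac{1}{k-1}\log_q\left(1-\frac{q^{\underline{k}}}{q^k}\right)-o(1)\,,
\end{equation}
where $q^{\underline{k}}=q(q-1)\cdots(q-k+1)$. They also gave an upper bound, which was generalized in \cite{KM} and refined in \cite{DGR,GR,DCD}. These upper bounds are effective when $q$ is close to $k$. For large alphabets they are far weaker than the pigeonhole bound of Blackburn and Wild \cite{BW} and of Bassalygo, Burmester, Dyachkov and Kabatianskii \cite{BBDK},
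\begin{equation}\label{eq:BW}
R\leq\frac{1}{k-1}+o(1)\,.
\end{equation}
Improvements on \eqref{eq:FK} are known for $q=k$ and for $k=3$, see \cite{KM,XY} and the recent papers \cite{BK,LS,YZ}.

Here we consider linear codes, that is, subspaces of $\F_q^n$. The case $q=k=3$ was studied in \cite{PZ,BDGP}. For large $k$, linear $k$-hash codes of dimension two or more can exist only if $q$ is at least of order $k^2$, see \cite{NW} and Lemma~\ref{lem:plane} below. On the other hand, for $q>\binom k2$, random linear codes \cite{BBDK} have
\begin{equation}\label{eq:random}
R\geq\frac1{k-1}\log_q\frac{q}{\binom k2}-o(1)\,.
\end{equation}
Della Fiore and Dalai \cite{DD1} improved \eqref{eq:BW} for linear codes to
\begin{equation}\label{eq:DD}
R\leq\left(1+\frac q{q-1}\sum_{i=1}^{k-2}\frac{(q-1)^i}{(q-2)^{\underline{i}}}\right)^{-1}+o(1)\,,
\end{equation}
and they extended this result to every $k$-hash distance in \cite{DD2}. As they point out, a large gap remains. When $q/k^2\to\infty$, every term of the sum in \eqref{eq:DD} tends to $1$, and \eqref{eq:DD} becomes equivalent to \eqref{eq:BW}. So, for $q=k^\alpha$ with $\alpha>2$ and $k$ large, the upper and lower bounds differ by the factor $\alpha/(\alpha-2)$.

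In this paper we show that the lower bound is the correct one. Our main result, Theorem~\ref{thm:main}, implies that linear $k$-hash codes with $q\geq k^2$ satisfy
\begin{equation}\label{eq:new}
R\leq\frac1{k-1}\log_q\frac{c\,q\,(\ln q)^{14}}{k^2}+o(1)
\end{equation}
for an absolute constant $c$. The ratio between \eqref{eq:new} and \eqref{eq:random} tends to $1$, uniformly in $k$, as soon as $q/k^2$ grows faster than every power of $\ln q$. The same holds at every relative $k$-hash distance $\delta<1$. For fixed $k$, where \eqref{eq:BW} and \eqref{eq:random} already agree in the limit $q\to\infty$, we show that over fields of fixed characteristic the best rate is $1/(k-1)-\Theta(1/\ln q)$. Both results give lower bounds on the field size of the optimal linear perfect hash families of \cite{BW}.

\section{Coverings, and fields of small characteristic}\label{sec:cover}

In this section we fix the language used in the proofs and apply it in two simple cases. We say that a set of codewords \emph{covers} a coordinate if two distinct members of the set agree there. Adding codewords never uncovers a coordinate. Hence, if $|C|\geq k$ and $C$ has $k$-hash distance $d$, then
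\begin{equation}\label{eq:cover}
\text{any set of at most $k$ codewords covers at most $n-d$ coordinates.}
\end{equation}
As in \c{}\cite{BBDK,DD1}, we obtain upper bounds by building a set which contains $0$ and covers many coordinates. In a linear code of dimension $m$, some non-zero codeword vanishes on any $m-1$ given coordinates. So, when $d\geq1$,
\begin{equation}\label{eq:basic}
n-d\geq(k-1)(m-1)\,,
\end{equation}
which is \eqref{eq:BW}. The question is how many more than $m$ new coordinates each codeword can be made to cover.

We first exclude the fields which are too small. For square $q$ a sharper statement is given in \cite{NW}.

\begin{lemma}\label{lem:plane}
If $k\leq q\leq k^2/16$, there is no linear $k$-hash code over $\F_q$ of dimension at least $2$.
\end{lemma}
\begin{proof}
There are sets $A,B\subseteq\F_q$, of size between $2$ and $2\sqrt q$, with $A-B=\F_q$. Indeed, let $q=p^f$. If $f$ is even, take two complementary $\F_p$-subspaces of size $\sqrt q$. If $f$ is odd, write $\F_q=V\oplus V'\oplus\F_p$ with $|V|=|V'|$, put $b=\lceil\sqrt p\,\rceil$, and take $A=V+\{0,\ldots,b-1\}$ and $B=V'-b\{0,\ldots,b-1\}$. No linear functional on $\F_q^2$ is injective on $(\{1\}\times A)\cup(\{0\}\times B)$, and this set has at most $4\sqrt q\leq k$ points. In any two-dimensional subcode, the corresponding codewords cover all the coordinates.
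\end{proof}

In small characteristic, one can gain on \eqref{eq:basic} by using a theorem of Olson where \cite{DD1} uses Jamison's bound.

\begin{lemma}[\cite{Olson}]\label{lem:olson}
Let $p$ be a prime. Every sequence of more than $(p-1)\rho$ vectors of $\F_p^\rho$ has a non-empty subsequence with sum zero.
\end{lemma}

\begin{theorem}\label{thm:char}
Let $q=p^f\geq k\geq 3$ and $E=(p-1)f$. If a linear code in $\F_q^n$ has dimension $m\geq2$ and $k$-hash distance $d\geq1$, then
$$
n-d\geq(k-1)(m-1)+(k-2)\left\lfloor\frac{m-1}{E-1}\right\rfloor.
$$
\end{theorem}
\begin{proof}
Put $a=\lfloor(m-1)/(E-1)\rfloor$ and take a non-zero codeword $x$ with at least $m-1$ zeros. We claim that every subset $D$ of the support of $x$ with $|D|\leq m-1+a$ is covered by $\{0,x,y\}$ for some codeword $y$.

This is clear if a non-zero codeword vanishes on $D$. Otherwise the restriction $C_D$ of the code to $D$ has dimension $m$, and $|D|=m+j$ with $0\leq j<a$. The quotient $\F_q^D/C_D$ has dimension $fj$ over $\F_p$, and $|D|-1>Ej$ because $(E-1)j<m-1$. For $i\in D$, consider the vector with entry $x_i$ in position $i$ and zeros elsewhere. Apply Lemma~\ref{lem:olson} to the images in the quotient of all but one of these vectors. We get a codeword $y$ which equals $x$ on a non-empty proper subset of $D$ and vanishes on the rest of $D$. Since $y\notin\{0,x\}$, the claim follows.

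Applying the claim to $k-2$ disjoint sets, we find at most $k$ codewords which cover at least $\min\{n,\,m-1+(k-2)(m-1+a)\}$ coordinates. We conclude by \eqref{eq:cover}.
\end{proof}

\section{General case}\label{sec:general}

To match \eqref{eq:random}, each codeword has to cover about $\lambda m$ new coordinates, where $\lambda\approx\ln q/\ln(q/k^2)$. This cannot be done by imposing linear equations, since a codeword has only $m$ degrees of freedom. We use instead a small group of codewords $x_1,\ldots,x_s$, and look for many codewords $y$ which agree with one of the $x_j$ in about $\lambda m$ coordinates. There is a choice both of these coordinates and of the index $j$ used in each of them. Each choice is worth roughly a factor $k$ per coordinate, and together they account for the $k^2$ in \eqref{eq:new}.

One such $y$ is easy to find, by choosing it first and then choosing the $x_j$ to agree with it. The difficulty is to find many, for the same $x_j$, which cover \emph{different} coordinates. We will show that codewords $x_j$ planted around $y$ look almost like independent random codewords, and reveal almost nothing about where the agreements were planted. The combination of planting with a second moment estimate is a known method, used for instance in \cite{MNSZ}. The shortening step in Lemma~\ref{lem:step} is analogous to the passage to a spread link in \cite{ALWZ}.

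Let $C$ be a linear code of length $N$ and dimension $m$, and let $g_1,\ldots,g_N\in\F_q^m$ be the columns of a generator matrix. We identify a codeword with its information vector $x\in\F_q^m$, so that its $i$-th symbol is $x\cdot g_i$. We call $C$ \emph{$K$-sparse} if every proper subspace $W$ of $\F_q^m$ contains $g_i$ for at most $K\dim W$ values of $i$.

Fix positive integers $h,w,r,\tau$ such that
\begin{equation}\label{eq:param}
w\leq r\,,\qquad(h+w)\tau\leq m\,,
\end{equation}
and put $s=h+r$ and $t=s\tau$. Consider the following experiment, whose law we denote by $P$.
\begin{enumerate}
\item Draw $t$ positions independently and uniformly from $[N]=\{1,\ldots,N\}$, and arrange them in $s$ sequences $T=(T_1,\ldots,T_s)$ of length $\tau$. Let $V_j$ be the span of the columns with index in $T_j$.
\item Draw a uniform codeword $y$, independently of $T$.
\item Given $T$ and $y$, draw $X=(x_1,\ldots,x_s)$ with independent entries, $x_j$ being uniform in $y+V_j^\perp$.
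\end{enumerate}
Thus $x_j$ is a random codeword which agrees with $y$ on $T_j$. For $J\subseteq[s]$, let $P_J$ be the law of the pair $(X,T_J)$, where $T_J=(T_j)_{j\in J}$. Let $Q_J$ be the uniform law for the same pair, under which $X$ and $T_J$ are independent. We write $D(\cdot\|\cdot)$ for the Kullback--Leibler divergence, with natural logarithms.

\begin{lemma}\label{lem:div}
If $C$ is $K$-sparse and $|J|=h$, then $D(P_J\|Q_J)\leq\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=\frac{2Kr\tau^2}{N}\,q^{1-w/r}+\frac{Km^2}{N}\ln q\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $y'$ be a new uniform codeword. Let $T'_j=T_j$ for $j\in J$, let $T'_j$ be a new uniform sequence for $j\notin J$, and denote by $V'_j$ the corresponding spans. The density of $P_J$ with respect to $Q_J$ is
$$
L(X,T_J)=\E_{y',T'}\prod_{j=1}^s q^{\dim V'_j}\,\mathbf 1\left[x_j-y'\in (V_j')^\perp\right].
$$
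By Jensen's inequality,
\begin{equation}\label{eq:jensen}
D(P_J\|Q_J)=\E_P\ln L\leq\E_T\ln\E_P[L\mid T]\,.
\end{equation}

Put $W_j=V_j\cap V'_j$, and fix $T,T',y,y'$. The cosets $y+V_j^\perp$ and $y'+(V'_j)^\perp$ meet if and only if $y-y'\in W_j^\perp$. In that case $x_j$ lies in the second one with probability $q^{\dim V_j-\dim(V_j+V'_j)}$. So the $j$-th factor of the product has mean $q^{\dim W_j}\mathbf 1[y-y'\in W_j^\perp]$. The factors are independent. Averaging then over the uniform vector $y-y'$, we obtain
\begin{equation}\label{eq:moment}
\E_P[L\mid T]=\E_{T'}\,q^{\,\sum_j\dim W_j-\dim\sum_jW_j}\,.
\end{equation}

We now bound the exponent. For a $w$-subset $I$ of $[s]\setminus J$, let $\nu_I$ be the dimension of the kernel of the sum map $\bigoplus_{j\in I\cup J}V_j\to\F_q^m$. Since $W_j\subseteq V_j$, restricting this map gives
$$
\dim\sum_{j=1}^sW_j\geq\sum_{j\in I\cup J}\dim W_j-\nu_I\,.
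$$
Average this inequality over all $I$, and let $\nu$ be the average of the $\nu_I$. Each $j\notin J$ lies in a fraction $w/r$ of the sets $I$, and so
\begin{equation}\label{eq:exponent}
\sum_{j=1}^s\dim W_j-\dim\sum_{j=1}^sW_j\leq\left(1-\frac wr\right)\sum_{j\notin J}\dim W_j+\nu\,.
\end{equation}
Note that $\nu$ depends on $T$ only.

Fix $T$ and $j\notin J$, and reveal the entries of $T'_j$ one at a time. Each entry increases the dimension of the intersection with $V_j$ by at most one. It can do so only if its column lies in the span of $V_j$ and of the columns already revealed. This span has dimension less than $2\tau\leq m$, so by sparsity the event has conditional probability at most $2K\tau/N$. Therefore
$$
\E_{T'}\,q^{(1-w/r)\dim W_j}\leq\left(1+\frac{2K\tau}{N}\,q^{1-w/r}\right)^\tau.
$$
The $r$ sequences $T'_j$, $j\notin J$, are independent. Thus \eqref{eq:jensen}, \eqref{eq:moment} and \eqref{eq:exponent} give
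$$
D(P_J\|Q_J)\leq\frac{2Kr\tau^2}{N}\,q^{1-w/r}+(\E\,\nu)\ln q\,.
$$

Finally, reveal one at a time the $(h+w)\tau\leq m$ entries of the sequences $T_j$, $j\in I\cup J$. Then $\nu_I$ is at most the number of entries whose column lies in the span of the previous ones. That span is always a proper subspace, so it contains at most $Km$ columns. Hence $\E\,\nu_I\leq m\cdot Km/N$, which completes the proof.
\end{proof}

The next lemma turns this estimate into many codewords covering different coordinates.

\begin{lemma}\label{lem:many}
Let $C$ be $K$-sparse, assume \eqref{eq:param}, and let $u$ be a positive integer. Then there is a set of at most $s+u$ codewords which covers at least $ut_0$ coordinates, where
\begin{equation}\label{eq:t0}
t_0=t-\frac tq-\frac{3ut^2}{N}-\frac sh\,\Delta\,.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $t_0>0$. Let $H(X,y)$ be the set of coordinates in which $y$ agrees with some $x_j$ different from $y$. For each $X$, run the following greedy procedure, starting from $B=\emptyset$. If some codeword $y$ has $|H(X,y)\setminus B|\geq t_0$, add $\lceil t_0\rceil\leq t$ of these coordinates to $B$, and repeat. If for some $X$ the procedure makes $u$ steps, then $x_1,\ldots,x_s$ and the chosen codewords prove the lemma. Suppose this never happens. Then for every $X$ we have a set $B(X)$ such that
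\begin{equation}\label{eq:stuck}
|B(X)|\leq ut\,,\qquad|H(X,y)\setminus B(X)|<t_0\quad\text{for all }y\in C\,.
\end{equation}

For $|J|=h$, let $F_J$ be the number of entries of $T_J$ which lie in $B(X)$. Under $Q_J$ these $h\tau$ entries are uniform and independent of $X$, so that
$$
\E_{Q_J}\exp(F_J)\leq\left(1+\frac{2ut}{N}\right)^{h\tau}.
$$
By the Gibbs variational inequality and Lemma~\ref{lem:div},
$$
\E_PF_J\leq D(P_J\|Q_J)+\ln\E_{Q_J}\exp(F_J)\leq\Delta+\frac{2h\tau ut}{N}\,.
$$
Averaging over $J$, we see that under $P$ the expected number of entries of $T$ in $B(X)$ is at most $(s/h)\Delta+2ut^2/N$.

Discard these entries. Discard also the entries which repeat an earlier entry of $T$, whose expected number is at most $t^2/(2N)$. Lastly, discard all of $T_j$ whenever $x_j=y$, an event of probability at most $q^{\tau-m}\leq1/q$. The entries that remain are distinct elements of $H(X,y)\setminus B(X)$. Hence $\E_P|H(X,y)\setminus B(X)|\geq t_0$, which contradicts \eqref{eq:stuck}.
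\end{proof}

We now remove the sparsity assumption and choose the parameters. Put $\ell=\lceil\ln q\rceil$, and assume that
\begin{equation}\label{eq:regime}
\ell\geq100\,,\qquad k\geq\ell^7\,,\qquad q>k^2/16\,.
\end{equation}
Define
$$
G=\ln\frac{q\,\ell^{14}}{k^2}\,,\qquad\lambda=\frac{\ln q}{G}\,.
$$
Then $1\leq G\leq\ln q$, so that $1\leq\lambda\leq\ell$, and $q^{1-1/\lambda}=k^2/\ell^{14}$.

\begin{lemma}\label{lem:step}
Assume \eqref{eq:regime}. Let $C$ be a linear code over $\F_q$ of dimension $m\geq k$, and let $U$ be a set of at least $2km/\ell$ coordinates. Then, for some integer $b$ with $1\leq b\leq k/\ell$, there are at most $b$ codewords which together with $0$ cover at least $(1-16/\ell)\lambda mb$ coordinates of $U$.
\end{lemma}
\begin{proof}
If a non-zero codeword has at least $\lambda m$ zeros in $U$, we take $b=1$. So suppose that there is no such codeword. Writing $\rk S$ for the rank of the columns with index in $S$, this says that every $S\subseteq U$ with $\rk S<m$ has $|S|<\lambda m\leq\ell m$.

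Let $F\subseteq U$ be a largest set with $\rk F<m$ and $|F|\geq\ell^2\rk F$. The empty set has these properties, so $F$ exists. We have $|F|<\ell m$ and $\rk F<m/\ell$. Let $C'$ consist of the codewords vanishing on $F$, restricted to $U\setminus F$. This restriction is injective because $|U|\geq\ell m$. The dimension $m'$ and the length $N$ of $C'$ thus satisfy
$$
(1-1/\ell)m<m'\leq m\,,\qquad N\geq 2km/\ell-\ell m\geq km/\ell\,.
$$
The rank in $C'$ of a non-empty set $S\subseteq U\setminus F$ is $\rk(F\cup S)-\rk F$. If this rank is less than $m'$, the maximality of $F$ shows that $|S|$ is less than $\ell^2$ times it. Hence $C'$ is $\ell^2$-sparse.

We apply Lemma~\ref{lem:many} to $C'$ with $K=\ell^2$ and
$$
h=\left\lfloor\frac k{\ell^6}\right\rfloor,\qquad w=\ell h\,,\qquad r=\lfloor\lambda w\rfloor\,,\qquad\tau=\left\lfloor\frac{m'}{h+w}\right\rfloor,\qquad u=\ell s\,.
$$
We have $h\geq k/(2\ell^6)$ and $h+w\leq2m/\ell^5$. So $\tau\geq1$, and \eqref{eq:param} holds for $C'$. From $\lambda w\leq s\leq\lambda(h+w)$ we get
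$$
\lambda m\geq t\geq\lambda\,\frac{\ell}{\ell+1}\,(m'-h-w)\geq\left(1-\frac3\ell\right)\lambda m\,.
$$
Moreover,
$$
\frac sh\leq2\ell^2\,,\qquad s\leq\frac{2k}{\ell^4}\,,\qquad\frac tN\leq\frac{\ell^2}k\,,\qquad\frac\tau N\leq\frac{m}{\ell hN}\leq\frac{2\ell^6}{k^2}\,,\qquad q^{1-w/r}\leq\frac{k^2}{\ell^{14}}\,.
$$
Using also $r\tau\leq t$, $m\leq2t$ and $k\geq\ell^7$ in \eqref{eq:Delta}, we find
$$
\Delta\leq2\ell^2t\cdot\frac{2\ell^6}{k^2}\cdot\frac{k^2}{\ell^{14}}+\frac{m\ell^4}{k}\leq\frac{4t}{\ell^6}+\frac{2t}{\ell^3}\,.
$$
The three terms subtracted in \eqref{eq:t0} are therefore at most $t/\ell$, $6t/\ell$ and $5t/\ell$. So $t_0\geq(1-12/\ell)t\geq(1-15/\ell)\lambda m$. Take $b=s+u=(\ell+1)s$. Then $b\leq4k/\ell^3\leq k/\ell$ and $u\geq(1-1/\ell)b$, and the codewords given by Lemma~\ref{lem:many} cover at least $ut_0\geq(1-16/\ell)\lambda mb$ coordinates of $U$.
\end{proof}

The main result follows by iterating this lemma.

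\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $q\geq k\geq3$, and let $C$ be a linear code in $\F_q^n$ of dimension $m\geq k$ and $k$-hash distance $d\geq1$. Then
\begin{equation}\label{eq:main}
m-1\leq\frac{n-d}{k-1}\,\log_q\frac{c\,q\,(\ln q)^{14}}{k^2}\,.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:plane} we have $q>k^2/16$. If $\ell<100$, then $k$ is bounded, and if $k<\ell^7$, then $k^2<(2\ln q)^{14}$. In both cases the logarithm in \eqref{eq:main} is at least $1$ for a large enough $c$, and the result follows from \eqref{eq:basic}. So we assume \eqref{eq:regime}.

Start from the set $\{0\}$. At each stage let $U$ be the set of coordinates not yet covered, and let $\beta$ be the sum of the values of $b$ used so far. While $|U|\geq2km/\ell$ and $\beta<(1-7/\ell)k$, apply Lemma~\ref{lem:step} and add the codewords it provides. When the process stops, we have $\beta\leq(1-6/\ell)k$. Our set then has at most $\beta+1\leq k$ codewords and covers at least $(1-16/\ell)\lambda m\beta$ coordinates.

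Suppose that $|U|<2km/\ell$ at the end. Then $U$ can be covered by adding at most $\lceil|U|/(m-1)\rceil\leq4k/\ell+1$ non-zero codewords, each vanishing on a part of $U$. In all we have at most $k-2k/\ell+2\leq k$ codewords covering every coordinate, which contradicts \eqref{eq:cover}. Hence $\beta\geq(1-7/\ell)k$, and \eqref{eq:cover} gives
$$
n-d\geq\left(1-\frac{23}\ell\right)k\lambda m\,.
$$
Since $\ell\geq100$ and $G\leq\ell$, we conclude that
$$
m\leq\frac{n-d}{k}\left(1+\frac{30}\ell\right)\frac{G}{\ln q}\leq\frac{n-d}{k}\cdot\frac{G+30}{\ln q}\,.
$$
As $\ell\leq2\ln q$, this implies \eqref{eq:main}.
\end{proof}

\section{The asymptotic rate}\label{sec:rate}

In this section we compare Theorems~\ref{thm:char} and \ref{thm:main} with random linear codes. For $0\leq\delta<1$, let $R_q(k,\delta)$ be the upper limit, as $n\to\infty$, of the largest rate of a linear code in $\F_q^n$ with $k$-hash distance at least $\max\{1,\delta n\}$. The best asymptotic rate of linear $k$-hash codes is then $R_q(k,0)$.

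\begin{corollary}\label{cor:rate}
For all $k\geq3$, all prime powers $q\geq k^2$ and all $0\leq\delta<1$,
$$
(1-\delta)\log_q\frac q{k^2}-\log_q2\;\leq\;(k-1)R_q(k,\delta)\;\leq\;(1-\delta)\log_q\frac{c\,q\,(\ln q)^{14}}{k^2}\,.
$$
In particular, for fixed $\delta$ and along any sequence of pairs $(q,k)$ with $q\to\infty$ and $\ln(q/k^2)/\ln\ln q\to\infty$,
$$
R_q(k,\delta)=(1+o(1))\,\frac{1-\delta}{k-1}\,\log_q\frac q{k^2}\,.
$$
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound we recall the random coding argument of \cite{BBDK}. Choose an $m\times n$ generator matrix uniformly at random, and fix $k$ distinct information vectors. Each column fails to separate them with probability at most $\binom k2/q\leq k^2/q$, independently of the others. So fewer than $d$ columns separate them with probability at most $2^n(k^2/q)^{n-d+1}$. By translation, one of the vectors may be taken to be $0$, which leaves at most $q^{m(k-1)}$ choices. If $q^{m(k-1)}2^n(k^2/q)^{n-d+1}<1$, some matrix therefore generates a code of dimension $m$ and $k$-hash distance at least $d$.
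\end{proof}

For example, if $q=k^{\alpha+o(1)}$ and $k\to\infty$, then
$$
k\,R_q(k,0)\longrightarrow\left(1-\frac2\alpha\right)^{+}\qquad\text{for every }\alpha\geq1\,.
$$
This follows from Lemma~\ref{lem:plane} for $\alpha<2$ and from Theorem~\ref{thm:main} and Corollary~\ref{cor:rate} for $\alpha\geq2$. For $\alpha>2$, the bounds \eqref{eq:BW} and \eqref{eq:DD} give only the value $1$.

When $k$ is fixed, Theorem~\ref{thm:main} adds nothing to \eqref{eq:BW} as $q\to\infty$. In that regime Theorem~\ref{thm:char} and \eqref{eq:random} give the following.

\begin{corollary}\label{cor:char}
For $q=p^f\geq k\geq 3$,
$$
R_q(k,0)\leq\left(k-1+\frac{k-2}{(p-1)f-1}\right)^{-1}.
$$
Hence, for fixed $k$ and $p$, we have $R_q(k,0)=\frac1{k-1}-\Theta\left(\frac1{\ln q}\right)$ as $f\to\infty$.
\end{corollary}

By comparison, \eqref{eq:DD} lies below $1/(k-1)$ only by $O(1/q)$. Table~\ref{tab} lists some values for $k=3$.

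\begin{table}[t]
\caption{Upper bounds on $R_q(3,0)$ in characteristic $2$, rounded upwards. The first row is the better of the two bounds of \cite{DD1}.}
\label{tab}
\centering
\begin{tabular}{|l|l|l|l|l|l|}
\hline
$q$ & $4$ & $8$ & $16$ & $32$ & $64$\\
\hline
\cite{DD1} & 0.3000 & 0.4080 & 0.4628 & 0.4839 & 0.4921\\
Corollary~\ref{cor:char} & 0.3334 & 0.4000 & 0.4286 & 0.4445 & 0.4546\\
\hline
\end{tabular}
\end{table}

Our theorems also apply at finite length. Blackburn and Wild \cite{BW} proved that a linear $k$-hash code of dimension $m\geq2$ has length at least $m(k-1)$. They called the case of equality \emph{optimal}, and showed that it occurs whenever $q>\binom k2^{m(k-1)}$. Very large fields are in fact necessary.

\begin{corollary}
Suppose that there is a linear $k$-hash code over $\F_q$, $q=p^f$, of dimension $m\geq k\geq 3$ and length $m(k-1)$. Then
$$
q\geq\exp\left(c'k^{1/7}\right)\qquad\text{and}\qquad q>p^{\,m/(2p-2)}\,,
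$$
where $c'>0$ is an absolute constant.
\end{corollary}
\begin{proof}
From \eqref{eq:main} we get $k^2\leq c\,q^{1/m}(\ln q)^{14}$. Either $\ln q>k$, or $q^{1/m}<3$, and in both cases the first inequality follows. Theorem~\ref{thm:char} gives $\lfloor(m-1)/(E-1)\rfloor\leq1$. So $m<2E=2(p-1)f$, which is the second inequality.
\end{proof}

\begin{remark}
We have not optimized the exponent $14$ or the constant $c$. With our values, Theorem~\ref{thm:main} is of interest only for large $k$. For $k\to\infty$, the rate is now known asymptotically except when $q$ lies between a constant multiple of $k^2$ and $k^2(\ln k)^{O(1)}$. In that window we obtain the upper bound $(k-1)R_q(k,0)\ln q=O(\ln\ln k)$, but no asymptotic formula.
\end{remark}

\begin{remark}
Linearity is used in an essential way, both in the identity \eqref{eq:moment} and in the reduction to sparse codes. We expect \eqref{eq:new} to hold for non-linear codes as well, but we have not proved it. We also do not know whether the estimate $\Theta(1/\ln q)$ of Corollary~\ref{cor:char} holds over prime fields.
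\end{remark}

\end{document}
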